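# Draining nozzle as a finite acoustic analogue of massive fields and black hole instabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a gas that drains self-similarly out of a rigid nozzle, and find the nozzle whose sound waves obey a given black hole wave equation. For potentials with the usual asymptotics, a force-free flow of this kind exists if and only if the potential is strictly stable. The nozzle can then be chosen of finite length, with bounded cross-section and uniformly small wall slope. The steady flows used so far miss some stable potentials and all unstable ones, and for a massive field they require an infinite exponential horn. With a bounded body force we reproduce every potential of the class. As applications, we place the massive scalar field on the whole Schwarzschild exterior in a finite tube closed at one end, and obtain an exact acoustic analogue of the Gregory–Laflamme instability.

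## 1. Introduction

A mass term changes the response of a black hole qualitatively (see [1] for a review). A massive scalar field has arbitrarily long-lived quasinormal modes, the quasiresonances [2], and oscillating late-time tails. A massive spin-2 field, or equivalently a perturbation of a black string, can grow exponentially [3, 4].

One can try to study these effects by means of Unruh's analogy, in which a sonic point of a flow acts on sound as a horizon [5]. For a gas in a Laval nozzle the analogy has been developed in several steps:

1. Okuzumi and Sakagami reduced the sound equation to the Schrödinger form [6].
2. Abdalla, Konoplya and Zhidenko found the nozzles for massless fields in the Schwarzschild background [7].
3. Cuyubamba proposed a method for an arbitrary effective potential and applied it to the massive scalar field [8].
4. The same approach has since been applied to deformed, hairy and quantum-corrected black holes [9].

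In a different approach, de Oliveira, Mosna, Pitelli and Richartz reproduced the Schwarzschild and Reissner–Nordström metrics exactly, for a massless field, in a finite laboratory interval [10]. They need an external force and a specially designed equation of state.

The background flow is steady in all these models, and for the nozzle this causes two difficulties. First, the tube is infinite, and cutting it produces reflections that change the spectrum [6, 7]. For a massive field its radius also grows exponentially, so no rescaling makes the wall slope small everywhere. Second, we shall see that the method of [8] does not work for every potential. In particular, it cannot give the analogues of black hole instabilities proposed in [7, 8].

Here we remove both difficulties by letting the gas drain out of the nozzle, with velocity and sound speed proportional to $1/(1+\lambda t)$. Within the model of [6–8], and for the class of potentials specified in section 3, we prove the following.

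- A steady force-free flow reproduces a potential if and only if the static solution regular at the horizon stays above its horizon value.
- A draining force-free flow reproduces a potential if and only if it is strictly stable. The nozzle can be chosen finite and uniformly slender.
- A draining flow with a bounded body force reproduces every potential, stable or not, also in a finite and uniformly slender nozzle.

Self-similar gas flows are classical [11], as is the observation that a conformally stationary metric has a well-defined horizon [12]. Unsteady backgrounds are familiar in analogue cosmology [13], and an unsteady nozzle was suggested in [7] as a model of the Vaidya spacetime. To our knowledge, they have not been used to solve the inverse problem for a static potential.

Section 2 contains the equations for the flow and its perturbations. In section 3 we solve the inverse problem. Sections 4 and 5 treat the massive scalar field and the black string, and in the conclusion we discuss the limits of the model.

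## 2. Basic equations

We consider a quasi-one-dimensional isentropic flow in a rigid nozzle of cross-section $A(x)$. The pressure is proportional to $\rho^\gamma$ with $1<\gamma\le2$. We put $n=2/(\gamma-1)\ge2$, so that $n=5$ for air, and choose the unit of density so that $\rho=c^n$, where $c$ is the sound speed. The continuity and Bernoulli equations are

$$
\partial_t(\rho A)+\partial_x(\rho vA)=0,\qquad \partial_t\Phi+\tfrac12v^2+\tfrac n2c^2+U=0. \tag{1}
$$

Here $v=\partial_x\Phi$, and $U(t,x)$ is the potential of a prescribed body force. The flow is *force-free* if $U=0$.

For a perturbation $\phi$ of $\Phi$, the second equation gives $\delta\rho=-\rho D\phi/c^2$ with $D=\partial_t+v\partial_x$. The first equation becomes

$$
\partial_t\Big(\frac gc D\phi\Big)+\partial_x\Big(\frac{gv}{c}D\phi-gc\,\partial_x\phi\Big)=0,\qquad g=\frac{\rho A}{c}. \tag{2}
$$

This is the equation $\nabla^\mu(g\nabla_\mu\phi)=0$ for the two-dimensional metric $ds^2=-c^2dt^2+(dx-v\,dt)^2$. It is unchanged by a conformal rescaling of this metric.

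We take the self-similar background

$$
c=\frac{C(x)}{1+\lambda t},\qquad v=-\frac{w(x)}{1+\lambda t},\qquad U=\frac{U_0(x)}{(1+\lambda t)^2},\qquad w=MC, \tag{3}
$$

where $M(x)$ is the signed Mach number. The flow is steady for $\lambda=0$ and draining for $\lambda>0$. Equations (1) reduce to

$$
\lambda w+ww_x+nCC_x+U_{0,x}=0,\qquad (C^nAw)_x=-n\lambda C^nA. \tag{4}
$$

In the subsonic region $|M|<1$ we introduce

$$
y=\int\frac{dx}{C(1-M^2)},\qquad a=\int M\,dy,\qquad T=\frac{\ln(1+\lambda t)}{\lambda},\qquad \tau=T-a(y), \tag{5}
$$

with $T=t$ for $\lambda=0$. A prime will denote $d/dy$. The metric becomes $C^2(1-M^2)(dy^2-d\tau^2)$, so (2) reads $\partial_\tau(g\,\partial_\tau\phi)=\partial_y(g\,\partial_y\phi)$. The function $g$ factorizes:

$$
g=e^{-2\sigma_1\tau}u_1(y)^2,\qquad u_1^2=C^{n-1}A\,e^{-2\sigma_1a},\qquad \sigma_1=\tfrac12(n-1)\lambda. \tag{6}
$$

Therefore $H=g^{1/2}\phi$ satisfies a wave equation with a time-independent potential,

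$$
\partial_\tau^2H-\partial_y^2H+V(y)H=0,\qquad V=\frac{u_1''}{u_1}-\sigma_1^2. \tag{7}
$$

For $\lambda=0$ this is the equation of [6].

We say that a flow *reproduces* $V$ if (7) holds, $y$ covers the real line, and $M\to1$ as $y\to-\infty$. Sound in the subsonic region then solves the same initial value problem as the black hole perturbation, with $y$ as the tortoise coordinate. Quasinormal modes, scattering amplitudes and tails all coincide. A mode $H\propto e^{-i\omega\tau}$ is seen at a fixed point of the tube as

$$
\phi\propto(1+\lambda t)^{(n-1)/2-i\omega/\lambda}. \tag{8}
$$

We call the nozzle *finite* if the subsonic region has finite length and $C$, $A$ and $d\sqrt A/dx$ are bounded in it. Multiplying $A$ by a constant changes neither (4) nor $V$. The wall slope of a finite nozzle can therefore be made uniformly as small as we wish.

We call the end $y=-\infty$ a *regular sonic point* if it lies at finite $x$, the functions $C>0$, $A>0$ and $M$ are continuously differentiable in $x$ up to it, and $M_x<0$ there. Its surface gravity in the time $T$ is $-CM_x$. We can then continue $w$ linearly and the force as a constant, and solve (4) for $C$ and $A$. This extends the flow to a supersonic outlet, from which no sound returns.

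## 3. The nozzle form from a given effective potential

We consider smooth real potentials with a nondegenerate horizon,

$$
V=(V_0+o(1))\,e^{2\kappa y},\qquad y\to-\infty, \tag{9}
$$

where $\kappa>0$ and $V_0$ has any sign. As $y\to+\infty$ we assume one of three behaviours:

- **(M)** $V\to m^2$ with $m>0$, a massive field;
- **(F)** $0\le V=O(y^{-2})$, a massless field in an asymptotically flat background;
- **(C)** $V=O(e^{-2\kappa_cy})$ with $\kappa_c>0$, a cosmological horizon.

Let $h_0$ be the static solution regular at the horizon: $h_0''=Vh_0$, with $h_0-1$ and $h_0'$ of order $e^{2\kappa y}$ as $y\to-\infty$. We call $V$ *strictly stable* if

$$
h_0>0,\qquad \int_0^\infty h_0^{-2}\,dy<\infty. \tag{10}
$$

By Sturm's theorem, $h_0$ has a zero exactly when there is an exponentially growing mode. The second condition excludes only the threshold case, in which $h_0$ is a static zero mode.

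We shall use the Poincaré–Perron theorem [14]. If $Q\to k^2>0$ at one end of the axis, every nonzero solution of $u''=Qu$ has $u'/u\to\pm k$ there. A decaying solution exists and is unique up to a factor.

### 3.1. Force-free flows

With $F=\frac12C^2(n+M^2)$ and $N=C^{n+1}A$, equations (4) for $U_0=0$ become

$$
F'=-\lambda MC^2(1-M^2),\qquad (NM)'=-n\lambda(1-M^2)N. \tag{11}
$$

These nonlinear equations can be linearized. Define

$$
Z=\frac{(n+1)M}{n+M^2},\qquad u_2=u_1Fe^{-2\lambda a},\qquad \sigma_2=\sigma_1+2\lambda. \tag{12}
$$

Since $dZ/dM>0$ on $[-1,1]$, the map $M\mapsto Z$ is a diffeomorphism of this interval onto itself. We have $\sigma_1+\sigma_2=(n+1)\lambda$ and

$$
u_1u_2=\tfrac12(n+M^2)Ne^{-(n+1)\lambda a},\qquad u_1u_2Z=\tfrac12(n+1)NMe^{-(n+1)\lambda a}.
$$

Differentiation shows that the two equations (11) are equivalent, respectively, to

$$
\frac{u_1'}{u_1}-\frac{u_2'}{u_2}=2\lambda Z,\qquad (u_1u_2Z)'=-(\sigma_1+\sigma_2)u_1u_2. \tag{13}
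$$

Together they give $(u_1u_2'-u_1'u_2)'=(\sigma_2^2-\sigma_1^2)u_1u_2$. Comparing with (7), we find

$$
u_i''=(V+\sigma_i^2)\,u_i,\qquad i=1,2. \tag{14}
$$

Conversely, let $\lambda\ne0$ and take two positive solutions of (14). If $Z$ is defined by the first equation (13), the second follows from their Wronskian. Inverting (5), (6) and (12), we obtain the general solution of the inverse problem.

**Theorem 1.** *Let $\lambda\ne0$. The subsonic force-free flows (3) with potential $V$ correspond to the pairs of positive solutions of (14) for which $Z=(u_1'/u_1-u_2'/u_2)/(2\lambda)$ satisfies $|Z|<1$. The flow and the nozzle are*

$$
M=\frac{2nZ}{n+1+\sqrt{(n+1)^2-4nZ^2}},\qquad C^2=\frac{2u_2\,e^{2\lambda a}}{(n+M^2)\,u_1},
$$

$$
A=u_1^2\left[\frac{(n+M^2)\,u_1}{2u_2}\right]^{(n-1)/2},\qquad x=\int C(1-M^2)\,dy. \tag{15}
$$

Below we write $p_i=-u_i'/u_i$. Equations (13) and (14) then take the form

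$$
p_i'=p_i^2-V-\sigma_i^2,\qquad p_2-p_1=2\lambda Z,\qquad Z'=(p_1+p_2)Z-(\sigma_1+\sigma_2). \tag{16}
$$

### 3.2. Restrictions on the potential

We need a version of the $S$-deformation test of stability [15].

**Lemma 1.** *If $W=V-q'-q^2>0$ for some smooth function $q$, then $V$ is strictly stable.*

*Proof.* For a compactly supported Lipschitz function $\psi$,

$$
\int(\psi'^2+V\psi^2)\,dy=\int\big[(\psi'-q\psi)^2+W\psi^2\big]dy\ge\int W\psi^2dy.
$$

For $\psi=\chi h_0$ the left side equals $\int h_0^2\chi'^2dy$. Let $\chi$ rise linearly from 0 to 1 on $[-2L,-L]$, which contributes $O(1/L)$.

If $h_0$ has a zero, keep $\chi=1$ up to the first zero and put $\psi=0$ beyond it. If $h_0>0$ but $I(y)=\int_0^yh_0^{-2}dy$ is unbounded, take $\chi=1$ on $[-L,0]$, $\chi=1-I(y)/I(L)$ on $[0,L]$, and $\chi=0$ beyond. This contributes $1/I(L)$.

In both cases the left side tends to zero as $L\to\infty$, while the right side stays bounded away from zero. This is a contradiction. ∎

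**Theorem 2.**

*(a) A steady force-free flow reproduces $V$ if and only if $h_0>1$ everywhere. In case (M) its cross-section grows exponentially with $x$.*

*(b) No steady flow, with or without a force, reproduces a potential with a growing mode.*

*(c) If a force-free flow (3) with $\lambda\neq0$ reproduces $V$, then $V$ is strictly stable.*

*Proof.* (a) For $\lambda=0$, equations (13) say that $u_2/u_1$ and $u_1^2Z$ are constant. Since $Z\to1$ at the horizon, $u_1$ is bounded there, so it is a multiple of $h_0$ and $Z=h_0^{-2}$. The flow is subsonic exactly when $h_0>1$, and it is then given by (15) with $u_1=u_2=h_0$.

In case (M), $h_0>1$ implies $h_0'/h_0\to m$. Hence $M\to0$, $x/y$ tends to a positive constant, and $\ln A\sim2my$.

(b) For $\lambda=0$, equation (7) gives $V=u_1''/u_1$ with $u_1>0$, whatever the force. Hence

$$
\int(\psi'^2+V\psi^2)\,dy=\int u_1^2\,[(\psi/u_1)']^2dy\ge0 .
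$$

(c) Put $q=\sigma_1Z-p_1=\sigma_2Z-p_2$. By (16), $Z'=-2qZ-(\sigma_1+\sigma_2)(1-Z^2)$. Substituting this into $q'=\sigma_1Z'-p_1'$ gives

$$
V-q'-q^2=\sigma_1\sigma_2\,(1-Z^2). \tag{17}
$$

The right side is positive because the flow is subsonic, and Lemma 1 applies. ∎

The steady flow in (a) is the one constructed in [7, 8]. Near the horizon $h_0=1+(V_0/4\kappa^2+o(1))e^{2\kappa y}$, so that construction fails whenever $V_0<0$, even for a stable black hole.

### 3.3. A finite nozzle for every strictly stable potential

We now prove the converse of Theorem 2(c). We first examine the solutions near the horizon. For a solution of $u''=(V+\sigma^2)u$, put $\eta=-u'/u-\sigma$, so that

$$
\eta'=(2\sigma+\eta)\eta-V. \tag{18}
$$

**Lemma 2.** *(a) There is a number $y_*$, depending only on $V$, with the following property. Let $0<\sigma\le\kappa/4$ and $y_1\le y_*$, and suppose that $u>0$ and $\eta>\kappa e^{\kappa y}$ at $y_1$. Then both inequalities hold for all $y\le y_1$, and $\eta\sim be^{2\sigma y}$ with $b>0$ as $y\to-\infty$.*

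*(b) If $\sigma>\kappa$, and $u>0$, $u'<0$ near $y=-\infty$, then $\eta\,e^{-2\kappa y}\to V_0/[2(\sigma-\kappa)]$.*

*Proof.* Put $\epsilon=\kappa e^{\kappa y}$. Choose $y_*$ so that $\epsilon\le\kappa/4$ and $|V|<\kappa\epsilon/4$ for $y\le y_*$. In case (a), at any point where $\eta=\epsilon$,

$$
(\eta-\epsilon)'=\epsilon(\epsilon+2\sigma-\kappa)-V<0 .
$$

So $\eta-\epsilon$ cannot reach zero as $y$ decreases from $y_1$. Then $u$ increases towards the horizon and stays positive.

In both cases $u'/u<0$ near $-\infty$, so $\eta\to0$ by the Poincaré–Perron theorem. Equation (18) gives

$$
\eta(y)=E(y)\Big[\eta(y_1)+\int_y^{y_1}\frac VE\,dy\Big],\qquad E(y)=\exp\Big(-\int_y^{y_1}(2\sigma+\eta)\,dy\Big),
$$

where in case (b) $y_1$ is any sufficiently negative point. For $\sigma>\kappa$, l'Hôpital's rule proves (b).

For $\sigma<\kappa$ the bracket converges, so $\eta$ is integrable and $E\sim{\rm const}\cdot e^{2\sigma y}$. If the limit of the bracket were zero, we would have $\eta=O(e^{2\kappa y})$, contrary to $\eta>\epsilon$. Hence $b>0$. ∎

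The next lemma turns the behaviour of $Z$ into the shape of the ends of the tube.

**Lemma 3.** *Consider a flow of Theorem 1 with $\lambda>0$.*

*(a) Suppose that at one end of the axis $Z\to\pm1$, $Z'\to0$, and $1-Z^2$ is integrable. Then the nozzle is finite at that end. If $1-Z\sim be^{2\nu y}$ and $Z'\sim-2\nu be^{2\nu y}$ as $y\to-\infty$, with $b,\nu>0$, that end is a regular sonic point with surface gravity $\nu$.*

*(b) Suppose that $M\to M_\infty\in(0,1)$ and $M'\to0$ as $y\to+\infty$. Then the nozzle is finite at that end and closes at a point $x_\infty$, with*

$$
A=(x_\infty-x)^{K+o(1)},\qquad K=\frac{n^2}{M_\infty^2}-1>3. \tag{19}
$$

*Proof.* Equations (11) give

$$
\frac{C'}{C}=-\frac{M\,[M'+\lambda(1-M^2)]}{n+M^2},\qquad \frac{A_x}{A}=-\frac{nM'+\lambda(n^2-M^2)}{CM(n+M^2)}. \tag{20}
$$

(a) By (11), the logarithmic derivatives of $F$ and $NM$ are integrable. So $C$ and $A$ have finite positive limits, and $x=\int C(1-M^2)dy$ converges. By (20), $A_x$ has a finite limit.

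Under the additional hypothesis, $M'/(1-M^2)\to-\nu$. Hence $CM_x\to-\nu$, and $C_x$ has a limit by (20).

(b) We have $C'/C\to-\beta$, where $\beta=\lambda M_\infty(1-M_\infty^2)/(n+M_\infty^2)>0$. Thus $x$ converges and $x_\infty-x\sim C(1-M_\infty^2)/\beta$. By (20), $A'/A\to-K\beta$, which proves (19). Finally, $d\sqrt A/dx=O(\sqrt A/C)\to0$ because $K>2$. ∎

**Theorem 3.** *Every strictly stable potential is reproduced, for all sufficiently small $\lambda>0$, by a force-free flow in a finite nozzle with a regular sonic point. In case (M) the far end of the nozzle is closed. In cases (F) and (C) the gas also leaves through the far end, at the speed of sound, and in case (C) that end is a second regular sonic point.*

*Proof.* Define a positive solution of $h''=Vh$ by

$$
h=h_0\int_y^\infty h_0^{-2}dy\quad\text{in case (M)},\qquad h=h_0\Big(1+\int_y^\infty h_0^{-2}dy\Big)\quad\text{in cases (F), (C)}.
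$$

As $y\to-\infty$ we have $h\sim|y|$ and $h'\to-1$. So we can fix a negative $y_1\le y_*$ at which $-h'/h>\kappa e^{\kappa y}$.

*The region $y\ge y_1$ in case (M).* For $\sigma\ge0$, let $u_\sigma$ be the solution of $u''=(V+\sigma^2)u$ that decays at $+\infty$, and put $p_\sigma=-u_\sigma'/u_\sigma$. Since $h/h_0\to0$, the solution with $\sigma=0$ is $h$.

Fix $y_2>0$ such that $V\ge m^2/4$ for $y\ge y_2$. In this region $p_\sigma'<0$ whenever $|p_\sigma|<m/2$, while $p_\sigma\to\sqrt{m^2+\sigma^2}$. Hence $p_\sigma\ge m/2$ and $u_\sigma$ has no zeros there. For $\sigma>\tilde\sigma\ge0$ and $y\ge y_2$, the Wronskian gives

$$
0<p_\sigma-p_{\tilde\sigma}=\frac{\sigma^2-\tilde\sigma^2}{u_\sigma u_{\tilde\sigma}}\int_y^\infty u_\sigma u_{\tilde\sigma}\,dy\le\frac{\sigma^2-\tilde\sigma^2}{m}. \tag{21}
$$

Take for $u_i$ the decaying solutions with $\sigma=\sigma_i$, normalized by $u_i(y_2)=h(y_2)$. By (21), $0<Z\le(\sigma_1+\sigma_2)/m$ on $[y_2,\infty)$, and $u_i'(y_2)\to h'(y_2)$ as $\lambda\to0$. Thus $u_i\to h$ in $C^1[y_1,y_2]$. The second equation (13) then shows that $Z=O(\lambda)$ on $[y_1,y_2]$ as well.

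At infinity,

$$
Z\to Z_\infty=\frac{\sigma_1+\sigma_2}{\sqrt{m^2+\sigma_1^2}+\sqrt{m^2+\sigma_2^2}}\in(0,1), \tag{22}
$$

and $Z'\to0$ by (16). These are the hypotheses of Lemma 3(b).

*The region $y\ge y_1$ in cases (F) and (C).* Since $h\ge h_0$, the function $h^{-2}$ is integrable at $+\infty$, so $h$ is unbounded there.

In case (F), $h$ is eventually convex. Fix $y_2>0$ such that $h'(y_2)>0$ and $V\ge0$ beyond $y_2$. In case (C), $h$ is asymptotically linear and $h'/h\sim1/y$. Fix $y_2>0$ so large that the mirror image of Lemma 2(a), with $\kappa_c$ in place of $\kappa$, applies at $y_2$ and $h'/h>\kappa_ce^{-\kappa_cy}$ there.

Let $u_1$ and $u_2$ have the same Cauchy data as $h$ at $y=0$. Then $Z(0)=0$. As $\lambda\to0$, we have $u_i\to h$ in $C^1[y_1,y_2]$, and $Z=O(\lambda)$ on this interval by (13).

For small $\lambda$, the functions $\zeta_i=u_i'/u_i-\sigma_i$ are positive and integrable on $[y_2,\infty)$ and tend to zero. In case (C) this follows from Lemma 2(a). In case (F) it follows from

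$$
\zeta_i'=V-(2\sigma_i+\zeta_i)\zeta_i,\qquad \zeta_i(y_2)>0,
$$

because $V$ is nonnegative and integrable.

Thus $p_1+p_2<-(\sigma_1+\sigma_2)$ for $y\ge y_2$. By (16), $Z'>0$ at $Z=-1$ and $Z'<0$ at $Z=1$, so $Z$ stays in $(-1,1)$. Moreover, $1+Z=(\zeta_1-\zeta_2)/(2\lambda)$ is integrable and tends to zero, and $Z'\to0$. Lemma 3(a) applies.

*The region $y\le y_1$.* In every case, for small $\lambda$, both $u_i$ satisfy the hypotheses of Lemma 2(a), and $|Z(y_1)|<1$. So $u_i>0$ and $p_1+p_2>\sigma_1+\sigma_2$ for $y\le y_1$. By (16), $Z'>0$ at $Z=1$ and $Z'<0$ at $Z=-1$. Hence $Z$ cannot reach $\pm1$ as $y$ decreases.

Finally, Lemma 2(a) and (18) give

$$
1-Z=\frac{\eta_1-\eta_2}{2\lambda}\sim\frac{b_1}{2\lambda}e^{2\sigma_1y},\qquad Z'\sim-2\sigma_1(1-Z).
$$

By Lemma 3(a), this end is a regular sonic point with surface gravity $\sigma_1$. In case (C) the same argument applies to the other end. ∎

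Case (C) has no steady counterpart, since a steady flow cannot leave a tube through both ends. Note also that (20) gives $A_x/A=-(n-1)\lambda/C$ at the sonic point. This point therefore lies where the tube widens downstream, rather than at a throat.

### 3.4. A finite nozzle for every potential

By Theorem 2, within the family (3) an unstable potential requires both $\lambda\ne0$ and a force. These two ingredients are sufficient.

**Theorem 4.** *Every potential of the class (9), (M), (F), (C) is reproduced by a draining flow with a bounded body force, in a finite nozzle with a regular sonic point of surface gravity $\kappa$. Any $\lambda>0$ with $\sigma_1>\kappa$ and $\sigma_1^2>\sup|V|$ can be used. In case (M) the far end is closed and the force vanishes near it.*

*Proof.* In case (M), let $u_1$ be the solution of (14) that decays at $+\infty$. In the other cases take $u_1(0)=1$, $u_1'(0)=0$. Since $V+\sigma_1^2>0$, the function $u_1$ is positive and convex, and $u_1'<0$ near $-\infty$.

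By Lemma 2(b), $(p_1-\sigma_1)e^{-2\kappa y}$ has a finite limit at the horizon. In cases (F) and (C), the function $\zeta_1=u_1'/u_1-\sigma_1$ obeys $\zeta_1'=V-(u_1'/u_1+\sigma_1)\zeta_1$. The coefficient of $\zeta_1$ is at most $-\sigma_1$ for $y\ge0$, so $\zeta_1=O(y^{-2})$ at $+\infty$.

Choose a smooth function $M(y)$ with $|M|<1$ and $M=1-e^{2\kappa y}$ near $-\infty$, subject to the following conditions.

- In case (M), $M>0$ everywhere. For large $y$ it equals the function (15) built from the two decaying solutions of (14). This is possible by (22).
- In cases (F) and (C), $M=-\tanh(n\lambda y)$ near $y=0$, there are no other zeros, and $M=-1+y^{-2}$ for large $y$.

The continuity equation does not involve the force and reads

$$
\frac{N'}{N}=-\frac{M'+n\lambda(1-M^2)}{M}. \tag{23}
$$

The numerator vanishes identically near the zero of $M$, when there is one. So (23) has a smooth positive solution. Put

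$$
C^2=\frac{Ne^{-2\sigma_1a}}{u_1^2},\qquad A=\frac{N}{C^{n+1}},\qquad x=\int C(1-M^2)\,dy,
$$

and define $U_0$ by the first equation (4). Then (4) and (6) hold, so the flow reproduces $V$.

It remains to check the ends. We have

$$
2\frac{C'}{C}=\frac{N'}{N}+2(p_1-\sigma_1M).
$$

At an end where $|M|\to1$, the quantities $M'$, $N'/N$ and $p_1-\sigma_1M$ are all $O(1-M^2)$, and $1-M^2$ is integrable. Thus $x$ converges, $C$ and $A$ have finite positive limits, and $M_x$, $C_x$, $A_x$ and $U_{0,x}$ are bounded. At $y=-\infty$ these derivatives have limits, and $CM_x\to-\kappa$.

In case (M), for large $y$, the functions $N$ and $C$ agree up to constant factors with those of the force-free flow. The force therefore vanishes there, and Lemma 3(b) applies. ∎

A force of the form (3) can be produced mechanically. Let the tube lie in a plane through the axis of a rotor with angular velocity $\Omega_0/(1+\lambda t)$, and let its distance from the axis be

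$$
R(x)=\sqrt{R_0^2-2U_0(x)/\Omega_0^2}.
$$

The centrifugal potential then equals $U$ up to a function of time. The other inertial forces are perpendicular to the tube. Since $U_{0,x}$ is bounded, $|dR/dx|$ is uniformly small for large $R_0$.

## 4. Acoustic analogue for the massive scalar field

We measure lengths in units of the Schwarzschild radius. Then $f=1-1/r$, $y=r+\ln(r-1)$ and $\kappa=1/2$. A scalar field of mass $m$ and multipole number $\ell$ has the potential

$$
V=f\left(\frac{\ell(\ell+1)}{r^2}+\frac1{r^3}+m^2\right). \tag{24}
$$

It is positive, hence strictly stable by Lemma 1 with $q=0$. Theorem 3 applies for every $\ell$ and every $m>0$.

For air we put $\sigma=2\lambda$, so that $\sigma_1=\sigma$ and $\sigma_2=2\sigma$. Let $u_1$ and $u_2$ be the solutions of the radial equation that decay at infinity, for $\omega=i\sigma$ and $\omega=2i\sigma$. Formulas (15) become

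$$
Z=\frac1\sigma\Big(\ln\frac{u_1}{u_2}\Big)',\qquad M=\frac{5Z}{3+\sqrt{9-5Z^2}},\qquad A=\frac{(5+M^2)^2u_1^4}{4u_2^2},
$$

$$
\frac{dx}{dy}=(1-M^2)\left[\frac{2u_2}{(5+M^2)u_1}\right]^{1/2}\exp\Big(\frac\sigma2\int M\,dy\Big). \tag{25}
$$

The horizon is the sonic point. Spatial infinity is the closed end, where

$$
Z_\infty=\frac{3\sigma}{\sqrt{m^2+\sigma^2}+\sqrt{m^2+4\sigma^2}}
$$

and the tube narrows to a cusp with the exponent $K=25/M_\infty^2-1$. Sound needs an infinite time to reach this end, so it produces no reflection. The finite tube thus has exactly the spectrum of (24), including the quasiresonances.

Because $V>0$, we can also take any $\sigma>\kappa$. Indeed, both $\eta_i$ are positive at infinity, and (18) gives $\eta_i'<0$ wherever $\eta_i=0$. So $\eta_i>0$ on the whole axis. Starting from (22), the argument used for $y\le y_1$ in Theorem 3 gives $|Z|<1$ everywhere. Lemma 2(b) and (18) yield

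$$
1-Z\sim\frac{V_0\,e^{2\kappa y}}{2(\sigma-\kappa)(2\sigma-\kappa)},\qquad Z'\sim-2\kappa(1-Z).
$$

By Lemma 3 the nozzle is again finite, and now its sonic point has the same surface gravity as the black hole.

## 5. Acoustic analogue for the black string

Spherically symmetric perturbations of the five-dimensional black string with wave number $m$ are equivalent to the monopole of a spin-2 field of mass $m$ in the Schwarzschild background. Their potential, given in equation (30) of [4], is

$$
V=f\left[\frac1{r^3}+m^2+6m^2\,\frac{1-2r+(r-2)z}{(1+z)^2}\right],\qquad z=m^2r^3. \tag{26}
$$

It is of type (M), and $V_0$ has the sign of $m^4-4m^2+1$. For $\chi=r/(1+z)$ we find

$$
\frac{\chi''}{\chi}=\frac f{r^3}\left[\frac{1-2z}{1+z}+\frac{6z(r-1)(z-2)}{(1+z)^2}\right],
\qquad
V-\frac{\chi''}{\chi}=fm^2\,\frac{z-2}{z+1}. \tag{27}
$$

This identity gives explicit examples of both improvements over the steady nozzle.

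**A stable string.** Let $2\le m^2<2+\sqrt3$. Lemma 1 with $q=\chi'/\chi$ shows that $V$ is strictly stable. However, $V_0<0$, so no steady force-free nozzle reproduces it. Theorem 3 gives a finite force-free nozzle that does.

**An unstable string.** By (27),

$$
\int(\chi'^2+V\chi^2)\,dy=\frac13\int_{m^2}^\infty\frac{z-2}{(1+z)^3}\,dz=\frac{2m^2-1}{6(1+m^2)^2}.
$$

Cutting $\chi$ off over a long interval near the horizon changes this integral arbitrarily little. So for $0<m^2<1/2$ there is a mode $H\propto e^{\Gamma\tau}$ with $\Gamma>0$. This is the Gregory–Laflamme instability [3], for which a rigorous variational proof was given in [16]. Published numerical results extend it up to $m\approx0.9$ [3, 4].

Theorem 2 excludes every steady nozzle, while Theorem 4 gives a finite nozzle for each $m$. By (8), the unstable mode is seen there as

$$
\phi\propto(1+\lambda t)^{(n-1)/2+\Gamma/\lambda}.
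$$

The first term in the exponent is common to all modes. The second contains the exact growth rate of the black string.

## 6. Conclusion

We have solved the inverse problem for the self-similar flows (3), which include the steady Laval nozzle. In the force-free case the nozzle is given explicitly by two solutions of the black hole equation at imaginary frequencies. The identity (17) shows that a subsonic draining flow forces strict stability, and Theorem 3 shows that this is the only restriction. A bounded body force removes it. The nozzle can always be chosen finite and uniformly slender, also for massive fields and for backgrounds with a cosmological horizon.

These results are exact within the linear, inviscid, quasi-one-dimensional model, and an experiment would face further limitations. The initial profile of the gas must be prepared, since we do not claim that it forms by itself. By (8), the draining amplifies all sound relative to the background by the factor $(1+\lambda t)^{(n+1)/2}$, and waves are also focused towards a closed end. The linear approximation therefore applies on bounded ranges of $\tau$ and $y$, for sufficiently small amplitudes. Close to the cusp the density tends to zero and the perfect-fluid description of a real gas fails.

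Theorem 2(c) concerns only self-similar flows. Whether a more general unsteady force-free flow in a rigid nozzle can reproduce an unstable potential remains open.

## References

[1] R. A. Konoplya and A. Zhidenko, Rev. Mod. Phys. **83** (2011) 793.

[2] A. Ohashi and M. Sakagami, Class. Quantum Grav. **21** (2004) 3973; R. A. Konoplya and A. Zhidenko, Phys. Lett. B **609** (2005) 377.

[3] R. Gregory and R. Laflamme, Phys. Rev. Lett. **70** (1993) 2837.

[4] R. Brito, V. Cardoso and P. Pani, Phys. Rev. D **88** (2013) 023514, arXiv:1304.6725.

[5] W. G. Unruh, Phys. Rev. Lett. **46** (1981) 1351.

[6] S. Okuzumi and M. Sakagami, Phys. Rev. D **76** (2007) 084027, arXiv:gr-qc/0703070.

[7] E. Abdalla, R. A. Konoplya and A. Zhidenko, Class. Quantum Grav. **24** (2007) 5901, arXiv:0706.2489.

[8] M. A. Cuyubamba, *Laval nozzle as an acoustic analogue of a massive field*, arXiv:1304.3495.

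[9] R. da Rocha, arXiv:1703.01528; R. Casadio, C. Noberto Souza and R. da Rocha, Eur. Phys. J. C **84** (2024) 767 and **86** (2026) 15; C. Noberto de Souza, arXiv:2610.20996.

[10] C. C. de Oliveira, R. A. Mosna, J. P. M. Pitelli and M. Richartz, *Analogue models for Schwarzschild and Reissner–Nordström spacetimes*, arXiv:2106.03960.

[11] L. I. Sedov, *Similarity and Dimensional Methods in Mechanics* (Academic Press, 1959).

[12] T. Jacobson and G. Kang, Class. Quantum Grav. **10** (1993) L201.

[13] C. Barceló, S. Liberati and M. Visser, *Analogue gravity*, arXiv:gr-qc/0505065; P. O. Fedichev and U. R. Fischer, Phys. Rev. Lett. **91** (2003) 240407.

[14] P. Hartman, *Ordinary Differential Equations* (Wiley, 1964), chapters X and XI.

[15] A. Ishibashi and H. Kodama, Prog. Theor. Phys. **110** (2003) 901; M. Kimura, arXiv:1706.01447; M. Kimura and T. Tanaka, arXiv:1805.08625.

[16] S. C. Collingbourne, *The Gregory–Laflamme instability of the Schwarzschild black string exterior*, arXiv:2007.08441.
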